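\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\La}{\Lambda}
\newcommand{\e}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\jap}[1]{\langle#1\rangle}

\begin{document}

\title{The trace formula for the perturbed Landau Hamiltonian\\
under optimal conditions on the potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\mu_n$ be the first moment of the $n$th eigenvalue cluster of the Landau
Hamiltonian perturbed by a potential $V$. For $V\in C_0^\infty(\R^2)$,
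Korotyaev and Pushnitski found the sum of the regularised series of these
moments. We prove their trace formula for every $V\in L^1\cap L^2$, with
absolute convergence. For $V\in L^1\cap L^p$, $p>1$, the series diverges
unless $V\in L^2$. We also find the optimal rate, $o(n^{-2/3})$, at which
$\mu_n$ approaches its limit for $V\in L^1\cap L^2$, and extend the complete
asymptotic expansion of $\mu_n$ to Schwartz potentials.
\end{abstract}

\section{Introduction and Main Results}

\textbf{1. Introduction.}
For $B>0$, the Landau Hamiltonian
$$
H=\Bigl(-i\partial_1+\frac B2x_2\Bigr)^2+\Bigl(-i\partial_2-\frac B2x_1\Bigr)^2
\quad\text{in }L^2(\R^2)
$$
has the infinitely degenerate eigenvalues $\La_n=B(2n+1)$, $n\ge0$, and no other
spectrum. A real decaying potential $V$ splits each $\La_n$ into a cluster of
eigenvalues. Let $\mu_n$ be the total displacement of the eigenvalues in this
cluster (the definition is given below). Korotyaev and Pushnitski \cite{KP}
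proved that, for $V\in C_0^\infty(\R^2)$, the sequence $\mu_n$ has a complete
asymptotic expansion in powers of $n^{-1/2}$, and
\begin{equation}\label{TF}
\sum_{n=0}^\infty(\mu_n-\alpha_0)=-\frac1{8\pi}\int_{\R^2}V^2dx,
\qquad \alpha_0=\frac B{2\pi}\int_{\R^2}V\,dx .
\end{equation}
They deduce \eqref{TF} from the expansion, and so use both the smoothness and the
compact support of $V$.

Much has since been learned about high energy clusters for wider classes of
potentials. The limiting density of eigenvalues was found in \cite{PRV} for short
range potentials and in \cite{LR} for long range ones; a semiclassical regime is
treated in \cite{HPUV}. Sharp bounds on the width of the clusters for $V\in L^p$
were given in \cite{Cu}. These are leading order results, and they do not resolve
the difference $\mu_n-\alpha_0$.

The integrals in \eqref{TF} are finite precisely when $V\in L^1\cap L^2$. Our main
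purpose is to show that nothing else is needed.

\medskip\noindent\textbf{2. The moments $\mu_n$.}
All potentials are real. Let $V\in L^1(\R^2)\cap L^p(\R^2)$ for some $p>1$, and
put $R(z)=(H-z)^{-1}$. The operator $H+V$ is defined as a form sum, and its
resolvent differs from $R(z)$ by a trace class operator (see Section 2). The
spectral shift function $\xi\in L^1(\R,(1+\lambda^2)^{-1}d\lambda)$ is determined by
\begin{equation}\label{krein}
\Tr\bigl((H+V-z)^{-1}-R(z)\bigr)=-\int_\R\frac{\xi(\lambda)\,d\lambda}{(\lambda-z)^2}
\end{equation}
and by the condition that $\xi=0$ near $-\infty$. It is constant on every interval
free of the spectra of $H$ and $H+V$; see \cite[Ch.~8]{Ya}. As in \cite{KP}, put
$$
\mu_n=\int_{\Delta_n}\xi(\lambda)\,d\lambda,\qquad
\Delta_0=(-\infty,2B),\quad \Delta_n=[\La_n-B,\La_n+B)\quad(n\ge1).
$$
When $\norm V_\infty<B$, this is the sum of $\lambda-\La_n$ over the eigenvalues
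$\lambda\in\Delta_n$ of $H+V$.

\medskip\noindent\textbf{3. Main results.}

\begin{theorem}\label{T1}
Let $V\in L^1(\R^2)\cap L^p(\R^2)$ for some $p>1$.
\begin{itemize}
\item[(i)] If $V\in L^2(\R^2)$, then $\sum_n|\mu_n-\alpha_0|<\infty$ and the trace
formula \eqref{TF} holds.
\item[(ii)] If $V\notin L^2(\R^2)$, then $\sum_{n=0}^N(\mu_n-\alpha_0)\to-\infty$ as
$N\to\infty$.
\end{itemize}
\end{theorem}

The next theorem shows that, for such potentials, the convergence cannot be
derived from a power bound on the terms of the series.

\begin{theorem}\label{T2}
If $V\in L^1\cap L^2$, then $\mu_n=\alpha_0+o(n^{-2/3})$. This is optimal: for every
positive sequence $\e_n\to0$ there is $V\in L^1\cap L^2$ such that
$\mu_n-\alpha_0$ is not $O(\e_nn^{-2/3})$.
\end{theorem}

\begin{theorem}\label{T3}
If $V$ belongs to the Schwartz class $\mathcal S(\R^2)$, then
$\mu_n\sim\sum_{k\ge0}\alpha_kn^{-k/2}$ as $n\to\infty$. Here $\alpha_0$ is as in
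\eqref{TF},
$$
\alpha_1=\alpha_2=\alpha_4=0,\qquad
\alpha_3=-\frac{\sqrt B}{32\sqrt2\,\pi^3}\int_{\R^2}\int_{\R^2}\frac{V(x)V(y)}{|x-y|}\,dx\,dy .
$$
\end{theorem}

\noindent\textbf{Remarks.}
(1) If the first order term is removed by means of a regularised determinant,
then \eqref{TF} has a version valid for all $V\in L^2$; see Remark~\ref{R2}.

(2) The arXiv version of \cite{KP} has $16$ in place of $32$ in $\alpha_3$. The
discrepancy arises in Section 2 of that paper, where
$\int_{\Delta_n}(\lambda-\La_n)\xi\,d\lambda$ is replaced by the moment $\mu_n^{(1)}$,
which by definition is twice this integral.

(3) Trace formulas of this type have also been studied by Fazullin and Murtazin.
The paper \cite{FM} treats compactly supported perturbations of the
two-dimensional oscillator. Their note \cite{MF03}, which we were unable to
consult, concerns the Landau Hamiltonian; to our knowledge it also assumes compact
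support.

(4) We take the contour integral expansion of $\mu_n$ from \cite{KP}. The idea of
comparing a regularised trace with the second order of perturbation theory appears
in \cite{MF05} for operators with discrete spectrum and, for a Fermi sea without
magnetic field, in \cite{FLLS}. In physics the second order term is known as the
static polarisation; its behaviour for high Landau levels was computed in
\cite{AG}. Test functions whose Fourier transform is supported below the classical
period are a standard tool, see \cite{DG}.

\medskip\noindent\textbf{4. The structure of the paper.}
In Section 2 we expand $\mu_n$ in powers of $V$ and derive Theorem~\ref{T1} from
Lemmas \ref{Lres}, \ref{L2} and \ref{L3}. The terms of order four and higher are
summable by size alone. The terms of order two and three require cancellation. We
split each of them into a part determined by times shorter than the cyclotron
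period and a part which is a difference in $n$. Section 3 contains the basic
formulae and the proof of Lemma~\ref{Lres}. Section 4 treats the second order and
proves Theorem~\ref{T2}. Section 5 treats the third order. Theorem~\ref{T3} is
proved in Section 6.

\medskip\noindent\textbf{5. Notation.}
The operator $H+V$ is unitarily equivalent to $B$ times the operator with unit
field and potential $B^{-1}V(\cdot/\sqrt B)$. Our statements respect this scaling,
so \emph{from now on $B=1$}. We put $\La_n=2n+1$ and $\jap n=2+|n|$ for all
$n\in\Z$. By $P_n$ we denote the eigenprojection of $H$ at $\La_n$ ($P_n=0$ for
$n<0$), and by $\Gamma_n$ the circle $|z-\La_n|=1$. Circles are positively oriented.

The operator, Hilbert--Schmidt and $L^p$ norms are $\norm\cdot$,
$\norm\cdot_{S_2}$ and $\norm\cdot_p$. The Fourier transform $\hat V$ is unitary. In
exponents, $\e>0$ is arbitrarily small. We use van der Corput's lemma
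\cite[Ch.~VIII]{St} in the following form: if $|\phi^{(k)}|\ge\lambda$ on an interval,
$\phi'$ is monotone when $k=1$, and $g$ vanishes at an endpoint, then
$|\int e^{i\phi}g|\le C_k\lambda^{-1/k}\norm{g'}_1$.

\section{Proof of the trace formula}

\textbf{1. The perturbation series.}
Put
$$
W=|V|^{1/2},\qquad Y(z)=(\sign V)WR(z)W,\qquad K(z)=|R(z)|^{1/2}V|R(z)|^{1/2}.
$$

\begin{lemma}\label{Lres}
(i) Let $V\in L^1\cap L^p$, $1<p<\infty$, and $\delta=\min\{1-\frac1p,\frac1{2p}\}$. Then
$Y(z),K(z)\in S_2$, and
$$
\norm{Y(z)}+\norm{K(z)}\le C\norm V_p\jap n^{-\delta+\e}
$$
if $z\in\Gamma_n$, $n\in\Z$, or if $|z|=2n+2$, $n\ge0$. For $p=3/2$ we have $\delta=1/3$.

(ii) If $V\in L^1\cap L^2$, then $\norm{Y(z)}_{S_2}\le C\jap n^{-1/4+\e}$ for $z\in\Gamma_n$.
\end{lemma}

By (i), $V$ is form bounded with relative bound zero, and
\begin{equation}\label{resid}
(H+V-z)^{-1}-R(z)=-R(z)W(I+Y(z))^{-1}(\sign V)WR(z)
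\end{equation}
whenever $\norm{Y(z)}<1$. Since $P_n(x,x)=1/2\pi$, we have $WR(z)\in S_2$. Hence the
operator \eqref{resid} is of trace class. For $j\ge2$ and $k\ge0$ define
$$
D_j(z)=\Tr Y(z)^j,\qquad
c^{(k)}_{n,j}=\frac{(-1)^j}{2\pi i\,j}\int_{\Gamma_n}(z-\La_n)^kD_j(z)\,dz,\qquad
\mu_{n,j}=c^{(0)}_{n,j}.
$$
The function $D_j$ is meromorphic, with poles of order at most $j$ at the Landau
levels. For $V\in L^2$ it equals $\Tr(R(z)V)^j$. This expression is bounded on
$\bigcup_n\Gamma_n$, since there $\norm{R(z)V}_{S_2}\le C\norm V_2$. Computing
residues, we find
$$
c^{(1)}_{n,2}=\tfrac12h_n,\qquad \sum_{n\le N}\mu_{n,2}=-Q_N,
$$
where
$$
h_n=\norm{P_nVP_n}_{S_2}^2,\qquad
Q_N=Q_N(V)=\sum_{m\le N<m'}\frac{\norm{P_mVP_{m'}}^2_{S_2}}{\La_{m'}-\La_m}.
$$

\begin{lemma}\label{Lsum}
Let $V\in L^1\cap L^p$, $p>1$, and $\Sigma_N=\sum_{n=0}^N(\mu_n-\alpha_0)$. For large $N$,
\begin{equation}\label{Sigma}
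\Sigma_N=\sum_{j\ge2}\frac{(-1)^j}{2\pi i\,j}\int_{|z|=2N+2}D_j(z)\,dz,
\qquad \mu_N-\alpha_0=\sum_{j\ge2}\mu_{N,j}.
\end{equation}
Moreover, $\Sigma_N=-(1+o(1))Q_N$ as $N\to\infty$.
\end{lemma}

\begin{proof}
We may assume $p\le2$. Put $E=2N+2$. For large $N$ we have $\norm{Y(z)}\le1/2$ on the
circle $|z|=E$. So \eqref{krein} and \eqref{resid} give, on this circle,
$$
\int_\R\frac{\xi(\lambda)\,d\lambda}{(\lambda-z)^2}=\Tr\bigl((I+Y)^{-1}Y'\bigr)
=\sum_{m\ge0}\frac{\alpha_0}{(\La_m-z)^2}-\sum_{j\ge2}\frac{(-1)^j}jD_j'(z).
$$
Multiply by $(z-E)/2\pi i$ and integrate over the circle. Fubini's theorem applies,
because $\xi$ is constant near $E$ and vanishes on a neighbourhood of
$(-\infty,-E]$. The left side becomes $\int_{-\infty}^E\xi$. An integration by parts on
the right gives the first formula in \eqref{Sigma}. The second one follows by
subtraction.

The term $j=2$ in \eqref{Sigma} is $-Q_N$. Let $j\ge3$, and write $D_j=\Tr(\Omega K)^j$,
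where $\Omega=R|R|^{-1}$ is unitary. Put $\Pi_-=\sum_{m\le N}P_m$ and $\Pi_+=I-\Pi_-$.
Inserting $\Pi_-+\Pi_+$ next to each $\Omega$ splits $D_j$ into $2^j$ terms. The term
containing only $\Pi_+$ is analytic inside the circle. The term containing only
$\Pi_-$ is analytic outside it and is $O(|z|^{-j})$. Both integrate to zero. Every
other term has at least two factors $\Pi_\pm K\Pi_\mp$, so it is bounded by
$\norm K^{j-2}$ times
$$
\norm{\Pi_-K(z)\Pi_+}_{S_2}^2=\sum_{m\le N<m'}
\frac{\norm{P_mVP_{m'}}_{S_2}^2}{|\La_m-z||\La_{m'}-z|}.
$$
Both distances in the denominator are at least $\max\{1,|z-E|/2\}$, and one of them
is at least $(\La_{m'}-\La_m)/2$. Hence the integral of the last sum over the circle
is at most $CQ_N\log N$. By Lemma~\ref{Lres}(i),
$$
|\Sigma_N+Q_N|\le CQ_N\log N\sum_{j\ge3}(CN^{-\delta+\e})^{j-2}=o(1)\,Q_N.\qedhere
$$
\end{proof}

For $V\in L^1\cap L^2$, Lemma~\ref{Lres} and the inequality
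$|D_j|\le\norm Y_{S_2}^2\norm Y^{j-2}$ give
\begin{equation}\label{tail}
\sum_{j\ge J}|\mu_{n,j}|=O\bigl(n^{-\frac12-\frac{J-2}3+\e}\bigr),\qquad J\ge3 .
\end{equation}

\medskip\noindent\textbf{2. A smoothing identity.}
Fix an even function $\chi\in C_0^\infty(-\pi,\pi)$ with
$\sum_{k\in\Z}\chi(t+k\pi)=1$. Then $\chi=1$ near $0$. The entire function
$\varphi(z)=\frac1\pi\int\chi(t)e^{-itz}dt$ decays rapidly in horizontal strips, and
$\varphi(2m)=\delta_{m0}$. By Poisson summation,
$\sum_m(z+2m)^r\varphi(z+2m)=\delta_{r0}$ for all integers $r\ge0$. Hence
$\sum_m(2m)^r\varphi(z+2m)=(-z)^r$, and so
\begin{equation}\label{moments}
\sum_{m\in\Z}(2m)^r\varphi^{(k)}(2m)=(-1)^kk!\,\delta_{rk},\qquad r,k\ge0 .
\end{equation}
For $V\in L^2$ and $n\in\Z$ put
\begin{equation}\label{adef}
a_{n,j}=\frac{(-1)^j}{2\pi i\,j}\sum_{m\in\Z}\int_{\Gamma_{n+m}}\varphi(z-\La_n)D_j(z)\,dz .
\end{equation}
Expanding $\varphi$ at each pole and using \eqref{moments} with $r=0$, we obtain
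\begin{equation}\label{smooth}
\mu_{n,j}=a_{n,j}-\sum_{k=1}^{j-1}\frac1{k!}\sum_{m\in\Z}\varphi^{(k)}(2m)
\bigl(c^{(k)}_{n+m,j}-c^{(k)}_{n,j}\bigr).
\end{equation}
In particular,
\begin{equation}\label{BV}
\sum_{n\ge0}|\mu_{n,j}|\le\sum_{n\ge0}|a_{n,j}|
+C\sum_{k=1}^{j-1}\sum_{n\in\Z}\bigl|c^{(k)}_{n+1,j}-c^{(k)}_{n,j}\bigr| .
\end{equation}
This identity is used in Sections 4 and 5 to prove the next two lemmas.

\begin{lemma}\label{L2}
If $V\in L^2$, then $Q_N\to\frac1{8\pi}\norm V_2^2$. If $V\in L^1\cap L^2$, then
$\sum_n|\mu_{n,2}|<\infty$.
\end{lemma}

\begin{lemma}\label{L3}
If $V\in L^1\cap L^2$, then $\sum_n|\mu_{n,3}|<\infty$.
\end{lemma}

\noindent\textbf{3. Proof of Theorem \ref{T1}.}
(i) Absolute convergence follows from \eqref{Sigma}, Lemmas \ref{L2} and \ref{L3},
and \eqref{tail} with $J=4$. By Lemmas \ref{Lsum} and \ref{L2}, the sum equals
$-\lim Q_N=-\frac1{8\pi}\norm V_2^2$.

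(ii) Translates of $V$ are conjugate to $V$ by magnetic translations, which commute
with $H$. So for any probability density $\phi\in C_0^\infty(\R^2)$, the triangle
inequality gives $\norm{P_m(V*\phi)P_{m'}}_{S_2}\le\norm{P_mVP_{m'}}_{S_2}$. Therefore
$$
\liminf_{N\to\infty}Q_N(V)\ge\lim_{N\to\infty}Q_N(V*\phi)=\frac1{8\pi}\norm{V*\phi}_2^2 .
$$
If $V\notin L^2$, the right side is unbounded as $\phi$ runs through an approximate
identity. Thus $Q_N\to\infty$, and Lemma~\ref{Lsum} applies. \qed

\begin{remark}\label{R2}
The right side of the first formula in \eqref{Sigma} is
$$
-\frac1{2\pi i}\int_{|z|=2N+2}\log{\det}_2(I+Y(z))\,dz ,
$$
with the logarithm defined by its power series. This makes sense for every
$V\in L^2$, since $\norm{Y}_{S_2}$ and $\norm K_{S_2}$ are at most $\norm{RV}_{S_2}$. The
proofs of the operator norm bound in Lemma~\ref{Lres} and of the comparison with
$Q_N$ do not use $V\in L^1$. So this integral tends to $-\frac1{8\pi}\norm V_2^2$ for
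all $V\in L^2$.
\end{remark}

\section{Formulae and estimates for the Landau projections}

\textbf{1. Traces of products.}
Let $L_n$ be the Laguerre polynomials and $\ell_n(\sigma)=e^{-\sigma/2}L_n(\sigma)$, with
$\ell_n=0$ for $n<0$. We need the following classical facts. The kernel of $P_n$ is
$$
P_n(x,y)=\frac1{2\pi}\ell_n(|x-y|^2/2)\,e^{\frac i2(x_1y_2-x_2y_1)} .
$$
For $\sigma\ge0$ one has $|\ell_n(\sigma)|\le1$, and $\ell_n(\sigma)\to0$ as $n\to\infty$ if
$\sigma>0$. The functions $\pi^{-1/2}\ell_n(|x|^2)$ are orthonormal in $L^2(\R^2)$. They
are eigenfunctions of $-\Delta+|x|^2$ with eigenvalues $2\La_n$, and of the Fourier
transform with eigenvalues $(-1)^n$. Finally,
\begin{equation}\label{gen}
\sum_{n\ge0}e^{-it\La_n}\ell_n(\sigma)=\frac{e^{\frac i2\sigma\cot t}}{2i\sin t},
\qquad \operatorname{Im}t<0,
\end{equation}
and the exponential on the right has modulus at most $1$.

Write $V^\theta=e^{i\theta H}Ve^{-i\theta H}$; this is $\pi$-periodic in $\theta$. We
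identify frequencies $\eta\in\R^2$ with complex numbers.

\begin{lemma}\label{Lprod}
For $V_1,\dots,V_j\in\mathcal S(\R^2)$ and $n\ge0$,
\begin{equation}\label{prod}
\Tr\bigl(P_nV_1^{\theta_1}\cdots V_j^{\theta_j}P_n\bigr)
=(2\pi)^{1-j}\int e^{iq}\,\ell_n(|u|^2/2)\prod_{l=1}^j\hat V_l(\eta_l)\,d\eta .
\end{equation}
Here the integral is over $\eta_1,\dots,\eta_{j-1}$, with $\eta_1+\dots+\eta_j=0$, and
$u=\sum_le^{2i\theta_l}\eta_l$. The phase $q$ is a real quadratic form in $\eta$ whose
coefficients are trigonometric polynomials in the $\theta_l$. For $V\in L^2$, with
$s=|\eta|^2/2$,
\begin{gather}
\Tr(P_nV^\theta VP_n)=\frac1{2\pi}\int|\hat V(\eta)|^2e^{-is\sin2\theta}
\ell_n(4s\sin^2\theta)\,d\eta,\label{prod2}\\
h_n=\frac1{2\pi}\int|\hat V(\eta)|^2\ell_n(s)^2\,d\eta .\label{hn}
\end{gather}
\end{lemma}

\begin{proof}
We use the usual separation of the guiding centre (cf.\ \cite[\S2]{PRV}). Put
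$\rho=(i\partial_2+x_1/2,\,-i\partial_1+x_2/2)$ and $X=x-\rho$. Then $H=|\rho|^2$, $X$ commutes
with $\rho$, and $[\rho_1,\rho_2]=i=-[X_1,X_2]$. Thus
$L^2(\R^2)\cong L^2(\R)\otimes L^2(\R)$, and $P_n$ is the projection onto the $n$th
Hermite function in the first factor. Moreover,
$$
V^\theta=\frac1{2\pi}\int\hat V(\eta)\,e^{i(e^{2i\theta}\eta)\cdot\rho}\otimes e^{i\eta\cdot X}d\eta,
\qquad P_ne^{iu\cdot\rho}P_n=\ell_n(|u|^2/2)P_n .
$$
For $g\in\mathcal S$, the operator $\int g(\eta)e^{i\eta\cdot X}d\eta$ on the second factor
has trace $2\pi g(0)$ and squared Hilbert--Schmidt norm $2\pi\norm g_2^2$. This gives
\eqref{hn}. Multiplying the exponentials by the Weyl relations, we get
\eqref{prod} with
$$
q=\tfrac12\sum_{k<l}\bigl(\eta_k\wedge\eta_l-e^{2i\theta_k}\eta_k\wedge e^{2i\theta_l}\eta_l\bigr).
$$
Formula \eqref{prod2} is a special case. Both \eqref{prod2} and \eqref{hn} extend to
$L^2$ by continuity.
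\end{proof}

\noindent\textbf{2. The sequence $h_n$.}

\begin{lemma}\label{Lh}
If $V\in L^2$, then $h_n\to0$. If $V\in L^1\cap L^2$, then
$$
h_n=O(n^{-1/2+\e}),\qquad \sum_n|h_n-h_{n-1}|<\infty,\qquad h_n-h_{n-1}=O(n^{-5/6}).
$$
\end{lemma}

\begin{proof}
The first claim follows from \eqref{hn} by dominated convergence. Let
$V\in L^1\cap L^2$. Let $\kappa_k=4^{-k}\binom{2k}k=O(k^{-1/2})$ be the Taylor
coefficients of $(1-w)^{-1/2}$. Howell's formula \cite[8.976.3]{GR} states that
$L_n(s)^2=\sum_{k=0}^n\kappa_{n-k}\kappa_kL_{2k}(2s)$. Hence
\begin{equation}\label{howell}
h_n=\sum_{k=0}^n\kappa_{n-k}\kappa_kb_{2k},\qquad
b_m=\frac1{2\pi}\int|\hat V(\eta)|^2\ell_m(|\eta|^2)\,d\eta .
\end{equation}
Since $|\hat V|^2\in L^2$, we have $\sum b_m^2<\infty$. The Cauchy--Schwarz inequality
now gives $h_n^2\le C\jap n^{-1}\log\jap n$.

We claim that
\begin{equation}\label{bm}
\sum_m\jap m^{-1/2}|b_m|<\infty,\qquad b_m=O(m^{-1/3}).
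\end{equation}
By \eqref{gen} and Abel summation, the function $\beta(t)=\sum b_me^{-2imt}$ is given on
$(0,\pi)$ by
$$
\beta(t)=\frac{e^{it}}{4\pi i\sin t}\int|\hat V(\eta)|^2e^{\frac i2|\eta|^2\cot t}d\eta .
$$
Let $G$ be the inverse Fourier transform of $|\hat V|^2$. It belongs to $L^1$, because
$V$ does. Replacing $|\hat V|^2$ by $G$ multiplies $b_m$ by $(-1)^m$. So $\beta(t+\pi/2)$
is given by the same formula with $G$ in place of $|\hat V|^2$. Choose
$\psi\in C_0^\infty(0,\pi)$ whose $\pi$-periodic extension satisfies
$\psi(t)+\psi(t+\pi/2)=1$. Then
$$
|b_m|\le C\int\bigl(|\hat V(\eta)|^2+|G(\eta)|\bigr)\,|\gamma_m(|\eta|^2/2)|\,d\eta,\qquad
\gamma_m(s)=\int_0^\pi\frac{\psi(t)e^{it}}{\sin t}\,e^{is\cot t+2imt}dt .
$$
The derivative of the phase is $2m-s/\sin^2t$. So integration by parts gives
$|\gamma_m(s)|\le C/\jap m$, unless $s/C\le m\le Cs$. Over the latter range,
$\sum\jap m^{-1/2}|\gamma_m(s)|\le C$ by the Cauchy--Schwarz inequality and Parseval's
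identity. In the same range $|\gamma_m(s)|\le C\jap m^{-1/3}$ by van der Corput's
lemma, since $|\cot'''t|\ge2$. All these bounds are uniform in $s\ge0$, which proves
\eqref{bm}.

By \eqref{howell}, the sequence $h_n-h_{n-1}$ is the convolution of $\kappa_kb_{2k}$
with the Taylor coefficients of $(1-w)^{1/2}$. These coefficients are $O(k^{-3/2})$,
so the last two claims follow from \eqref{bm}.
\end{proof}

\noindent\textbf{3. Proof of Lemma \ref{Lres}.}
Koch and Ricci \cite[Theorem 1]{KR} proved that
$\norm{P_m}_{L^2\to L^6}\le C\La_m^{-1/6}$. We also have $\norm{P_m}_{L^2\to L^2}=1$ and
$\norm{P_m}_{L^2\to L^\infty}\le1$. As in \cite{Cu}, interpolation and H\"older's
inequality give $\norm{WP_mW}\le C\norm V_p\La_m^{-\delta}$. The trace norm of $WP_mW$ is
$\norm V_1/2\pi$, so $\norm{WP_mW}_{S_2}\le C\La_m^{-\delta/2}$. If $V\in L^1\cap L^2$, then
Lemma~\ref{Lh}, applied to $|V|$, gives $\norm{WP_mW}_{S_2}\le C\La_m^{-1/4+\e}$.

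In either the operator or the Hilbert--Schmidt norm, $Y(z)$ and $K(z)$ are bounded by
the corresponding norm of
$$
W|R(z)|W=\sum_{m\ge0}\frac{WP_mW}{|\La_m-z|}.
$$
For the points $z$ in the lemma, $|\La_m-z|\ge c\jap{m-n}$. It remains to use
$\sum_m\jap m^{-a}\jap{m-n}^{-1}\le C\jap n^{-a}\log\jap n$ for $0<a<1$. \qed

\medskip\noindent\textbf{4. A formula for $a_{n,j}$.}
Let $a_{n,j}[V_1,\dots,V_j]$ be defined by \eqref{adef}, with
$\Tr(R(z)V_1\cdots R(z)V_j)$ in place of $D_j(z)$. This is a bounded multilinear form on
$L^2$. Let $\mathcal T=\{\alpha_l\ge0,\ \alpha_1+\dots+\alpha_j=1\}$ be the simplex with the
measure $d\alpha=d\alpha_2\cdots d\alpha_j$.

\begin{lemma}\label{Ltime}
For $V_l\in\mathcal S(\R^2)$ we have
$a_{n,j}[V_1,\dots,V_j]=\frac1\pi\int\chi(t)d_j(t)e^{it\La_n}dt$, where
\begin{equation}\label{dj}
d_j(t)=\frac{(-it)^{j-1}}{2ij(2\pi)^{j-1}\sin t}\int_{\mathcal T}d\alpha\int
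e^{i\Phi}\prod_{l=1}^j\hat V_l(\eta_l)\,d\eta .
\end{equation}
Here $\Phi$ is a real quadratic form in $\eta$ whose coefficients are smooth in
$(t,\alpha)\in(-\pi,\pi)\times\mathcal T$. The formula remains true for $V_l\in L^2$ if $j=2$,
or if $j=3$ and two of the $\hat V_l$ have compact support.
\end{lemma}

\begin{proof}
Insert $R(z)=\sum P_m/(\La_m-z)$. The multiple series converges absolutely, because
the scalar matrix with entries $\norm{P_mV_lP_{m'}}_{S_2}/|\La_m-z|$ has Hilbert--Schmidt
norm $\norm{R(z)V_l}_{S_2}\le C$. The sum of residues of each term is a divided
difference of $\varphi(\cdot-\La_n)$. So the Hermite--Genocchi formula gives
$$
a_{n,j}=\frac1{\pi j}\sum_{m_1,\dots,m_j}\Tr(P_{m_1}V_1\cdots P_{m_j}V_j)
\int\chi(t)e^{it\La_n}(-it)^{j-1}\int_{\mathcal T}e^{-it\sum\alpha_l\La_{m_l}}d\alpha\,dt .
$$
Insert a factor $e^{-\epsilon\La_{m_1}}$, $\epsilon>0$. We may sum over $m_2,\dots,m_j$ under
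the integrals, since $P_{m_1}V_1$ and $V_jP_{m_1}$ belong to $S_2$. This produces
$$
e^{-i(t-i\epsilon)\La_{m_1}}\Tr(P_{m_1}V_1^{\theta_1}\cdots V_j^{\theta_j}P_{m_1}),\qquad
\theta_l=t(\alpha_{l+1}+\dots+\alpha_j).
$$
Apply \eqref{prod} and sum over $m_1$ by \eqref{gen}. Since
$|\sin(t-i\epsilon)|\ge|\sin t|$, we may let $\epsilon\to0$ by dominated convergence. This
gives \eqref{dj} with $\Phi=q+\frac14|u|^2\cot t$. As $u=0$ at $t=0$, the phase $\Phi$ is
smooth. The last assertion follows by continuity of both sides.
\end{proof}

\section{The second order term}

\textbf{1. An oscillatory integral.}
Let $V\in L^2$. For $j=2$ and $\theta=\alpha_2t$, formula \eqref{prod2} gives
$$
\Phi=-s\sin2\theta+2s\sin^2\theta\cot t=-s\,\frac{\cos(t-2\theta)-\cos t}{\sin t}.
$$
Therefore
\begin{equation}\label{d2}
d_2(t)=-\frac1{8\pi}\int|\hat V(\eta)|^2f_{|\eta|^2/2}(t)\,d\eta,\qquad
f_s(t)=\frac t{\sin t}\int_0^1\exp\Bigl(-is\frac{\cos\alpha t-\cos t}{\sin t}\Bigr)d\alpha .
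\end{equation}
Note that $f_s(0)=1$ and $f_s(-t)=\overline{f_s(t)}$. Put $a=\tan(t/2)$ and $x=sa$. The
substitution $v=(\cos\alpha t-\cos t)/(1-\cos t)$ gives
$$
(1+\cos t)f_s(t)=\int_0^1\frac{e^{-ixv}\,dv}{\sqrt{(1-v)(1+a^2v)}} .
$$
For $x>0$, deform the path into the vertical rays going down from $0$ and $1$. The
right side becomes
$$
\frac{-i}x\int_0^\infty\frac{e^{-r}dr}{\sqrt{(1+ir/x)(1-ia^2r/x)}}
+\frac{e^{i\pi/4-ix}}{\sqrt x}\int_0^\infty\frac{e^{-r}dr}{\sqrt{r(1+a^2-ia^2r/x)}} .
$$
Consequently, for $t\in\supp\chi$ with $s|t|\ge1$,
\begin{equation}\label{split}
f_s(t)=g_0(t)+e^{-is\tan(t/2)}g_1(t),\qquad |g_l(t)|+|tg_l'(t)|\le C(s|t|)^{-1/2}.
\end{equation}
If in addition $t>0$, then
\begin{equation}\label{lead}
g_0(t)=O\bigl((st)^{-1}\bigr),\qquad g_1(t)=e^{i\pi/4}\sqrt{\pi/(2st)}\,\bigl(1+O(t^2)\bigr).
\end{equation}

\begin{lemma}\label{Losc}
Let $\phi_n(s)=\int\chi(t)f_s(t)e^{it\La_n}dt$. Uniformly in $s\ge0$,
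$$
\sum_{n\in\Z}|\phi_n(s)|\le C,\qquad |\phi_n(s)|\le Cn^{-2/3}\quad(n\ge1).
$$
\end{lemma}

\begin{proof}
For $g\in C_0^1(-\pi,\pi)$ and $\lambda\in\R$ we have Carlson's inequality
\begin{equation}\label{carlson}
\sum_n\Bigl|\int g(t)e^{it(\La_n-\lambda)}dt\Bigr|\le C\norm g_2^{1/2}\norm{g'}_2^{1/2}.
\end{equation}
To see it, split the sum at $|\La_n-\lambda|=\norm{g'}_2/\norm g_2$ and use the
Cauchy--Schwarz and Bessel inequalities.

For $s\le1$ the functions $\chi f_s$ are bounded in $C^1$, and both claims follow. Let
$s>1$. Take a smooth dyadic partition of unity with a central piece on
$|t|\le2/s$ and pieces on $\tau/2\le|t|\le2\tau$, where $\tau=2^k/s\le C$, $k\ge1$.

On the central piece $|f_s|\le C$ and $|f_s'|\le Cs$, so \eqref{carlson} gives $O(1)$. On
the other pieces use \eqref{split}. The term $g_0$ contributes $O((s\tau)^{-1/2})$. For the
term with $g_1$, apply \eqref{carlson} with $\lambda=s/2$. The remaining phase
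$s(\tan\frac t2-\frac t2)$ has derivative $O(s\tau^2)$, so the contribution is at most
$$
C(s\tau)^{-1/2}(1+s\tau^3)^{1/2}\le C\bigl((s\tau)^{-1/2}+\tau\bigr).
$$
Summation over $\tau$ proves the first claim.

The total variations of the central piece and of all the pieces of $\chi g_0$ and
$\chi g_1$ have a bounded sum. So the central piece and $g_0$ contribute $O(1/n)$ to
$\phi_n(s)$. In the terms with $g_1$ the phase is $t\La_n-s\tan(t/2)$. Unless
$n/C\le s\le Cn$, its derivative has modulus at least $\La_n/2$, and we again get
$O(1/n)$. If $n/C\le s\le Cn$, we use that the second derivative has modulus at least
$cs\tau$. Van der Corput's lemma and the trivial estimate then give
$$
C\sum_\tau(s\tau)^{-1/2}\min\{\tau,(s\tau)^{-1/2}\}\le Cs^{-2/3}.\qedhere
$$
\end{proof}

\noindent\textbf{2. Proof of Lemma \ref{L2}.}
By Lemmas \ref{Ltime} and \ref{Losc},
$$
a_{n,2}=-\frac1{8\pi^2}\int|\hat V(\eta)|^2\phi_n(|\eta|^2/2)\,d\eta,\qquad
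\sum_{n\in\Z}|a_{n,2}|\le C\norm V_2^2 .
$$
The function $d_2$ is continuous, and $\chi$ vanishes near $\pm\pi$. So Fourier inversion
gives
\begin{equation}\label{inv}
\sum_{n\in\Z}a_{n,2}\,e^{-it\La_n}=d_2(t)\qquad\text{for small }|t| .
\end{equation}
In particular, $\sum_n a_{n,2}=-\frac1{8\pi}\norm V_2^2$. By \eqref{smooth},
$$
\Bigl|Q_N+\sum_{n\le N}a_{n,2}\Bigr|\le\frac12\sum_m|m\varphi'(2m)|\max_{|k-N|\le|m|}h_k .
$$
The right side tends to zero, since $h_k\to0$. This proves the first claim. The
second one follows from \eqref{BV} and Lemma~\ref{Lh}. \qed

\medskip\noindent\textbf{3. Proof of Theorem \ref{T2}.}
By \eqref{Sigma}, \eqref{tail} with $J=3$, \eqref{smooth} and Lemma~\ref{Lh},
\begin{equation}\label{red}
\mu_n-\alpha_0=a_{n,2}+O(n^{-5/6+\e}).
\end{equation}
For fixed $s$ we have $\phi_n(s)=O(1/n)$. Hence $a_{n,2}=o(n^{-2/3})$, by Lemma~\ref{Losc}
and dominated convergence.

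Suppose that $\mu_n-\alpha_0=O(\e_nn^{-2/3})$ for every $V\in L^1\cap L^2$. We may assume
$\e_n\ge n^{-1/7}$. By \eqref{red}, the same bound then holds for $a_{n,2}$. Each $a_{n,2}$
is a continuous quadratic form on the real Banach space $L^1\cap L^2$. Polarisation and
the uniform boundedness principle give
\begin{equation}\label{UB}
|a_{n,2}|\le C\e_nn^{-2/3}(\norm V_1+\norm V_2)^2,\qquad n\ge1 .
\end{equation}
We disprove this by an example of Knapp type.

Fix a nonzero real even $\psi\in C_0^\infty(-\delta,\delta)$, with $\delta$ small. For large
$S$ define the real potential $V_S$ by
$$
\hat V_S(\eta)=\sum_\pm\psi\bigl(S^{1/6}(\eta_1\pm\sqrt{2S})\bigr)\,\psi(S^{-1/6}\eta_2).
$$
Then $\norm{V_S}_1$ is bounded, and $\norm{V_S}_2$ is a positive constant. On the support
of $\hat V_S$ we have $|\eta|^2/2=S+O(\delta S^{1/3})$. By \eqref{d2}, \eqref{split} and
\eqref{lead}, for $1\le S^{1/3}t\le2$,
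$$
d_2(t)=-\frac{\norm{V_S}_2^2}{8\pi}\,e^{i\pi/4}\sqrt{\frac\pi{2St}}\,e^{-iS\tan(t/2)}
\bigl(1+O(\delta)+o(1)\bigr).
$$
Let $g(t)=\psi_1(S^{1/3}t)e^{iS\tan(t/2)}$, where $\psi_1\in C_0^\infty(1,2)$ is nonnegative
and nonzero. If $\delta$ is small enough, then $|\int d_2\,g\,dt|\ge cS^{-2/3}$.

On the other hand, $e^{-iSt/2}g(t)$ is bounded in $C_0^\infty(1,2)$ as a function of
$S^{1/3}t$. Hence, for every $L$,
$$
\Bigl|\int g(t)e^{-it\La_n}dt\Bigr|\le C_LS^{-1/3}\bigl(1+S^{-1/3}|\La_n-S/2|\bigr)^{-L}.
$$
Now \eqref{inv} gives
$$
cS^{-2/3}\le C\max_{|\La_n-S/2|\le S/4}|a_{n,2}|+O(S^{-1}).
$$
This contradicts \eqref{UB} as $S\to\infty$. \qed

\section{The third order term}

Here we prove Lemma~\ref{L3}. Let $V\in L^1\cap L^2$. We estimate the two sums on the
right side of \eqref{BV}.

\medskip\noindent\textbf{1. The differences.}
Let $|\zeta|=1$ and $z_n=\La_n+\zeta$. Summation by parts gives
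$$
R(z_{n+1})-R(z_n)=\sum_{m\in\Z}\frac{P_{m+1}-P_m}{2(m-n)-\zeta}.
$$
By \eqref{gen}, the generating function of the sequence $\ell_m(\sigma)-\ell_{m-1}(\sigma)$
is $\exp\bigl(-\frac\sigma2\frac{1+w}{1-w}\bigr)$, which is bounded by $1$ in the unit disc.
Hence $\sum_m|\ell_{m+1}(\sigma)-\ell_m(\sigma)|^2\le1$. Convolution with $(2m-\zeta)^{-1}$ is
bounded on $\ell^2(\Z)$, uniformly in $\zeta$, since it is a multiple of the discrete
Hilbert transform plus convolution with a summable sequence. Thus the integral
kernels satisfy $\sum_n|(R(z_{n+1})-R(z_n))(x,y)|^2\le C$, and so
$$
\sum_{n\in\Z}\norm{Y(z_{n+1})-Y(z_n)}_{S_2}^2\le C\norm V_1^2 .
$$
By Lemma~\ref{Lres},
$$
|D_3(z_{n+1})-D_3(z_n)|\le C\jap n^{-\frac14-\frac13+\e}\norm{Y(z_{n+1})-Y(z_n)}_{S_2}.
$$
Since $\frac14+\frac13>\frac12$, the Cauchy--Schwarz inequality shows that the sum over
$n$ is bounded uniformly in $\zeta$. Integrating in $\zeta$, we get
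$\sum_n|c^{(k)}_{n+1,3}-c^{(k)}_{n,3}|<\infty$ for $k=1,2$.

\medskip\noindent\textbf{2. The numbers $a_{n,3}$.}
It remains to prove that
\begin{equation}\label{a3}
\sum_{N\le n\le2N}|a_{n,3}|=O(N^{-1/12+\e}).
\end{equation}
Put $M=N^{1/4}$. Write $V=V_\flat+V_\sharp$, where $\hat V_\flat(\eta)=\psi(\eta/M)\hat V(\eta)$.
Here $\psi\in C_0^\infty$ is real and radial, equals $1$ for $|\eta|\le1$ and vanishes for
$|\eta|\ge2$. Both parts are bounded in $L^1\cap L^2$ uniformly in $N$. Expand
$a_{n,3}[V,V,V]$ into eight terms.

\emph{Terms containing $V_\sharp$ at most once.} In \eqref{dj} all the frequencies satisfy
$|\eta_l|\le4M$, and the $\hat V_l$ are bounded. So $|d_3^{(k)}|\le C_kM^{2k+4}$ on
$\supp\chi$. Integrating by parts $k$ times, we see that these terms are
$O(N^{1-k/2})$ for every $k$.

\emph{Terms containing $V_\sharp$ at least twice.} We use the definition \eqref{adef}. The
circles with $|m|>N/2$ contribute $O(N^{-\infty})$. On the remaining circles,
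Lemma~\ref{Lres}(i) with $p=3/2$ bounds the trace by
$CN^{-1/3+\e}\norm{K_\sharp(z)}_{S_2}^2$, where $K_\sharp=|R|^{1/2}V_\sharp|R|^{1/2}$. Put
$\omega_{mm'}=\norm{P_mV_\sharp P_{m'}}_{S_2}^2$. Then \eqref{a3} will follow from
\begin{equation}\label{avg}
\sum_{N/2\le n\le3N}\ \sum_{0\le m\le m'}\frac{\omega_{mm'}}{\jap{m-n}\jap{m'-n}}
=O(N^{1/4+\e}).
\end{equation}

If $m'>4N$, then $\jap{m'-n}\ge c(N+m)$. Since
$\sum_{m'}\omega_{mm'}=\norm{V_\sharp}_2^2/2\pi$, these terms contribute $O(\log N)$.

To treat $m'\le4N$, note that
$\omega_{m,m+d}=\frac1\pi\int_0^\pi e^{2id\theta}\Tr(P_mV_\sharp^\theta V_\sharp P_m)\,d\theta$. By
\eqref{prod2} and \eqref{gen} with $t=-i/N$, uniformly in $d\ge0$,
\begin{align*}
\sum_{m\ge0}e^{-\La_m/N}\omega_{m,m+d}
&\le CN\int|\hat V_\sharp(\eta)|^2\int_0^\pi e^{-N|\eta|^2\sin^2\theta}\,d\theta\,d\eta\\
&\le C\sqrt N\int\frac{|\hat V_\sharp(\eta)|^2}{|\eta|}\,d\eta\le CN^{1/4}.
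\end{align*}
Also, the sum of $\jap{m-n}^{-1}\jap{m+d-n}^{-1}$ over $N/2\le n\le3N$ is at most
$C\jap d^{-1}\log N$. Summing over $d\le4N$, we see that the terms with $m'\le4N$
contribute $O(N^{1/4}\log^2N)$. This proves \eqref{avg}, and with it
Lemma~\ref{L3}. \qed

\section{Proof of the asymptotic expansion}

In this section $V\in\mathcal S(\R^2)$.

\medskip\noindent\textbf{1. Laguerre integrals.}

\begin{lemma}\label{Llag}
For $A\in\mathcal S(\R^2)$ put $M_n(\hbar)=\int A(v)\ell_n(\hbar|v|^2/2)\,dv$. Let $L\ge1$.

(i) For bounded $\hbar>0$ we have $|M_n(\hbar)|\le C_L(1+\hbar\La_n)^{-L}$, uniformly for $A$
in bounded subsets of $\mathcal S$.

(ii) There are $g_k\in\mathcal S(\R)$, with $g_0(r^2)=\int A(v)J_0(r|v|)\,dv$, such that
$$
M_n(\hbar)=\sum_{k<L}\hbar^{2k}g_k(\hbar\La_n)+O(\hbar^L)\qquad\text{for }\ 0<\hbar\le\La_n^{-1/2}.
$$
\end{lemma}

\begin{proof}
(i) The function $\ell_n(\hbar|v|^2/2)$ is bounded by $1$. It is an eigenfunction of
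$-\Delta+\hbar^2|v|^2/4$ with eigenvalue $\hbar\La_n$. Integrate by parts $L$ times.

(ii) The function $r\mapsto\int A(v)J_0(r|v|)\,dv$ is even and Schwartz. So it equals
$g_0(r^2)$, where $g_0(E)=\int\gamma(\tau)e^{-i\tau E}d\tau$ with $\gamma\in\mathcal S(\R)$. We use
Parseval's identity and the Laplace transform
$\int_0^\infty e^{-\lambda\sigma}\ell_n(\sigma)\,d\sigma=(\lambda-\frac12)^n(\lambda+\frac12)^{-n-1}$.
They give
$$
M_n(\hbar)=\frac{(-1)^n}\pi\int_{\R^2}\ell_n(2|y|^2)\,g_0(\hbar|y|^2)\,dy
=\int\gamma(\tau)\frac{e^{-i\La_n\arctan(\hbar\tau)}}{\sqrt{1+\hbar^2\tau^2}}\,d\tau .
$$
Put $x=\hbar\tau$, and note that $\La_n|x|^3\le\hbar|\tau|^3$. By Taylor's formula,
$$
\frac{e^{i\La_n(x-\arctan x)}}{\sqrt{1+x^2}}
=\sum_{a+b<L}C_{ab}(\La_nx^3)^ax^{2b}+O\bigl(\hbar^L(1+|\tau|)^{3L}\bigr),\qquad C_{00}=1 .
$$
The term with indices $(a,b)$ contributes
$C_{ab}\hbar^{2(a+b)}E^a(i\partial_E)^{3a+2b}g_0(E)$ at $E=\hbar\La_n$.
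\end{proof}

For $t\in\R^{j-1}$ put $\theta_l=t_l+\dots+t_{j-1}$, $\theta_j=0$, and
$F_n(t)=\Tr(P_nV^{\theta_1}\cdots V^{\theta_j}P_n)$.

\begin{lemma}\label{Lexp}
For $j\ge2$ and any polynomial $w$,
$$
I_n:=\int_{(0,\pi)^{j-1}}w(t)F_n(t)\,dt\sim\La_n^{-(j-1)/2}\sum_{r\ge0}\gamma_r\La_n^{-r/2}.
$$
If the $\pi$-periodic extension of $w$ is odd, then $\gamma_0=0$. If $w$ is constant, then
$\gamma_1=0$. If $j=2$ and $w=1/\pi$, then
$$
\gamma_0=\frac{\mathcal I}{4\pi^3},\qquad \mathcal I=\iint\frac{V(x)V(y)}{|x-y|}\,dx\,dy .
$$
\end{lemma}

\begin{proof}
In \eqref{prod} use the variables
$y_l=ie^{i(\theta_l+\theta_{l+1})}(\eta_1+\dots+\eta_l)$, $1\le l<j$. Then
$u=2\sum y_l\sin t_l$, and
$$
F_n(t)=\int A(t,y)\,\ell_n\Bigl(2\Bigl|\sum_l y_l\sin t_l\Bigr|^2\Bigr)dy,
$$
where $t\mapsto A(t,\cdot)\in\mathcal S(\R^{2j-2})$ is smooth. By periodicity we may
integrate over $(-\pi/2,\pi/2)^{j-1}$, with $w$ extended periodically. The extension is a
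polynomial on each orthant.

Write $\sin t_l=\epsilon\omega_l$, with $\epsilon\ge0$ and $\omega\in\mathbb S^{j-2}$. Let
$A_1(t,\omega,v)$ be the integral of $A(t,\cdot)$ over the affine subspace
$\sum\omega_ly_l=v$. It is smooth in $(t,\omega)$ with values in $\mathcal S(\R^2)$, and
$$
F_n(t)=\int A_1(t,\omega,v)\,\ell_n(2\epsilon^2|v|^2)\,dv .
$$
We may replace $A_1$ by its even part in $v$, which is also even in $\omega$. By
Lemma~\ref{Llag}(i), the region $\epsilon>\epsilon_n:=\frac12\La_n^{-1/4}$ contributes
$O(n^{-\infty})$. Hence
$$
I_n=\int_0^{\epsilon_n}\epsilon^{j-2}\int A_2(\epsilon,v)\,\ell_n(2\epsilon^2|v|^2)\,dv\,d\epsilon+O(n^{-\infty}),
$$
where
$$
A_2(\epsilon,v)=\int_{\mathbb S^{j-2}}\frac{w(t)A_1(t,\omega,v)}{\prod_l\cos t_l}\,d\omega .
$$
The function $A_2$ is smooth in $\epsilon\in[0,1/2]$ with values in $\mathcal S(\R^2)$.

Expand $A_2$ by Taylor's formula at $\epsilon=0$. By Lemma~\ref{Llag}(i), a remainder of
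order $\epsilon^L$ contributes $O(\La_n^{-(j-1+L)/2})$. To the Taylor term of order
$\epsilon^r$ apply Lemma~\ref{Llag}(ii) with $\hbar=4\epsilon^2$. The resulting integrals may be
extended to $(0,\infty)$ with an error $O(n^{-\infty})$. By scaling, they are multiples of
$\La_n^{-(j-1+r)/2-2k}$, $k\ge0$. This proves the expansion.

If $w$ is odd, the substitution $\omega\to-\omega$ shows that $A_2(0,\cdot)=0$. If $w$ is
constant, the same substitution shows that $A_2$ extends to a smooth even function
of $\epsilon$. Finally, let $j=2$ and $w=1/\pi$. By \eqref{prod2}, $A_2(0,\cdot)$ is a
rotation of $\pi^{-2}|\hat V|^2$. The corresponding function $g_0$ is given by
$$
g_0(r^2)=\frac1{2\pi^3}\int_{\mathbb S^1}\int_{\R^2} V(x)V(x+r\nu)\,dx\,d\nu .
$$
Thus $\gamma_0=\frac12\int_0^\infty g_0(r^2)\,dr=\mathcal I/4\pi^3$.
\end{proof}

\noindent\textbf{2. Proof of Theorem \ref{T3}.}
By the spectral theorem,
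$$
R(\La_n+\zeta)=\frac i{1-e^{i\pi\zeta}}\int_0^\pi e^{it\zeta}e^{it(\La_n-H)}dt
=-\frac{P_n}\zeta+S_n+O(\zeta).
$$
So each Laurent coefficient has the form $\int_0^\pi p(t)e^{it(\La_n-H)}dt$, with a
polynomial $p$ independent of $n$. For $P_n$ we have $p=1/\pi$, and for $S_n$ we have
$p=\frac i\pi(\frac\pi2-t)$. Every term of the residue $c^{(k)}_{n,j}$ contains a factor
$P_n$, which can be moved to the front of the trace. Thus $c^{(k)}_{n,j}$ is an integral
of the type considered in Lemma~\ref{Lexp}. It therefore has an expansion
$\mathcal C^{(k)}_j(\La_n)$ in powers of $\La_n^{-1/2}$, of order $O(\La_n^{-(j-1)/2})$.

By Lemma~\ref{Ltime}, the function $d_j$ is smooth, so $a_{n,j}=O(n^{-\infty})$. By Taylor's
formula and \eqref{moments}, for any real $b$,
$$
\sum_{|m|\le n/2}\varphi^{(k)}(2m)\La_{n+m}^{-b}
=(-1)^k\frac{d^k}{d\La^k}\La^{-b}\Big|_{\La=\La_n}+O(n^{-\infty}).
$$
Substituting in \eqref{smooth}, we obtain
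\begin{equation}\label{formal}
\mu_{n,j}\sim\sum_{k=1}^{j-1}\frac{(-1)^{k-1}}{k!}\,\frac{d^k\mathcal C_j^{(k)}}{d\La^k}(\La_n),
\end{equation}
where the series are differentiated term by term. Together with \eqref{Sigma} and
\eqref{tail}, this proves that $\mu_n$ has a complete expansion.

It remains to find the coefficients. For $j\ge4$, formula \eqref{formal} gives
$\mu_{n,j}=O(n^{-5/2})$. For $j=3$ we have $c^{(1)}_{n,3}=-\Tr(P_nVP_nVS_nV)$. The
corresponding weight $w$ is odd, so $\mathcal C_3^{(1)}=O(\La^{-3/2})$. Since also
$\mathcal C_3^{(2)}=O(\La^{-1})$, we again get $\mu_{n,3}=O(n^{-5/2})$. For $j=2$ we have
$h_n=\frac1\pi\int_0^\pi F_n\,dt$, so
$$
\mathcal C_2^{(1)}=\frac{\mathcal I}{8\pi^3}\La^{-1/2}+O(\La^{-3/2}).
$$
Altogether, after restoring the dependence on $B$,
$$
\mu_n=\alpha_0-\frac{B^2\,\mathcal I}{16\pi^3}\,\La_n^{-3/2}+O(n^{-5/2}).
$$
Since $\La_n^{-3/2}=(2Bn)^{-3/2}+O(n^{-5/2})$, this gives the stated values of
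$\alpha_1,\dots,\alpha_4$. \qed

\end{document}
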